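\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{RHP}{RH problem}[section]
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OL}{\mathcal{O}_{\Lambda}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{The Degasperis--Procesi Equation in Transition Zones:\\
Painlev\'e Asymptotics to All Orders}
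\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solutions of the Degasperis--Procesi (DP) equation
\[
u_t-u_{txx}+3u_x+4uu_x=3u_xu_{xx}+uu_{xxx}
\]
change their long-time behavior across the rays $x/t=-\frac38$ and $x/t=3$.
Near these rays Wang, Zhou and Fan gave a one-term Painlev\'e II approximation
with error $\OO(t^{-2/3+4\delta})$, $\frac1{27}<\delta<\frac1{12}$. We prove
complete asymptotic expansions in powers of $t^{-1/3}$ in both zones, for every
real Schwartz datum with $1+u_0-u_0''>0$ and without spectral assumptions. Near
$x/t=-\frac38$ the leading term is an explicit wave train of size $t^{-1/3}$,
and its error $\OO(t^{-2/3})$ is optimal. Near $x/t=3$ the leading term has
size $t^{-2/3}$ and is generically given by the Hastings--McLeod solution;
after an explicit shift of $x$ its error is $\OO(t^{-4/3})$. The expansions
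persist when the Painlev\'e variable is unbounded. The proof reduces a scalar
nonlocal Riemann--Hilbert problem to two weakly coupled Marchenko equations.
We also show that the discrete spectrum is always finite and simple, and is
located as conjectured by Boutet de Monvel and Shepelsky.

\medskip\noindent
\emph{Keywords:} Degasperis--Procesi equation, Riemann--Hilbert problem,
Marchenko equation, Painlev\'e transcendents.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

This paper gives the full long-time expansion, in both transition zones, of the
solution of the Degasperis--Procesi (DP) initial value problem
\begin{align}
&u_t-u_{txx}+3\kappa u_x+4uu_x=3u_xu_{xx}+uu_{xxx},\qquad x\in\R,\label{DP}\\
&u(x,0)=u_0(x),\label{IC}
\end{align}
with $\kappa>0$. We scale $\kappa$ to $1$. Our only assumption is that $u_0$ is
real and
\begin{equation}\label{hyp}
u_0\in\mathcal S(\R),\qquad 1+u_0-u_0''>0 .
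\end{equation}
This is the standing assumption of the inverse scattering theory for
\eqref{DP}. It guarantees a unique global solution
$u\in C^1(\R;\mathcal S(\R))$, with $1+u-u_{xx}>0$ at all times; see
\cite[Section 1]{CIL} and the references there. Negative times are covered by
the symmetry $(x,t)\mapsto(-x,-t)$.

The DP equation was found in \cite{DP}, shown to have a third-order Lax pair in
\cite{DHH}, and justified as a shallow water model in \cite{CL}. Its inverse
scattering transform was developed in \cite{CIL}. Boutet de Monvel and
Shepelsky \cite{BS} represented the solution through a $3\times3$
Riemann--Hilbert (RH) problem suited to long-time analysis. Asymptotics on the
half-line were obtained in \cite{BLS}. On the line, the solitonic regions
$\xi<-\frac38$ and $\xi>3$, where $\xi=x/t$, and the oscillatory region
$-\frac38<\xi<3$ were studied in \cite{ZWF}. These regions are separated by
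\begin{itemize}
\item the transition zone $\mathcal T_1$: $|\xi+\frac38|\,t^{2/3}<C$;
\item the transition zone $\mathcal T_2$: $|\xi-3|\,t^{2/3}<C$.
\end{itemize}

The best result known to us in these zones is due to Wang, Zhou and Fan
\cite[Theorem 1.1]{WZF}. In each zone they give one term, built from a
Painlev\'e II function, with an error $\OO(t^{-2/3+4\delta})$, where
$\frac1{27}<\delta<\frac1{12}$. This leaves three questions. First, the error
bound is never better than $t^{-14/27}$, and no further terms are known. Second,
their main term in $\mathcal T_2$ is $t^{-1/3}$ times the $t$-derivative of a
function of the Painlev\'e variable. It is therefore $\OO(t^{-2/3})$, which is
below the error, so the profile of $u$ in $\mathcal T_2$ remains undetermined.
Third, their local model requires a reflection coefficient of modulus less than
one, and their discrete spectrum is taken to be finite, simple and located on
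certain arcs. The first requirement fails in $\mathcal T_2$ for generic data.
In \cite{BS}, finiteness and simplicity are stated for generic data, and the
location is a conjecture. We settle all three questions.

In Section \ref{sec2} we attach to each $u_0$ satisfying \eqref{hyp} a
reflection coefficient $r\in\mathcal S(\R)$, defined in \eqref{defr}, and
finitely many eigenvalues $\alpha_j\in(\frac1{\sqrt3},1)$. Our spectral variable
$p$ corresponds to $k-k^{-1}$, $k>0$, in \cite{BS,WZF}. We have $|r(p)|<1$ for
$p\ne0$ and $r(0)\in[-1,1)$, and generically $r(0)=-1$. The reflection
coefficient of $u_0(-x)$ is denoted by $\check r$. Define
$\beta_j\in(0,\frac1{\sqrt3})$ by $\alpha_j^2+\alpha_j\beta_j+\beta_j^2=1$, and
put
\begin{equation}\label{defT}
c_j=\frac1{\alpha_j\beta_j}>3,\qquad
T(\lambda)=\prod_j\frac{(\lambda-\alpha_j)(\lambda+\beta_j)}
{(\lambda-\beta_j)(\lambda+\alpha_j)} .
\end{equation}
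The $c_j$ are the soliton speeds. Fix any $c_*>3$ smaller than all of them.

For $-1\le\rho\le1$ let $v=v_\rho$ be the solution of the Painlev\'e II equation
\begin{equation}\label{PII}
v''=sv+2v^3,\qquad v(s)\sim\rho\Ai(s),\quad s\to+\infty ,
\end{equation}
with $v_0=0$. We allow the Painlev\'e variable to range over $s\ge-L$, where
$L\ge2$ is a free parameter, and we set
\[
\Lambda=L\quad\text{if }|\rho|<1,\qquad
\Lambda=\exp(L^{3/2})\quad\text{if }|\rho|=1 .
\]
We write $F=\OL(G)$ if there is a constant $C$, independent of $x$, $t$ and $L$,
such that $|F|\le C\Lambda^CG$ whenever $|t|\ge C\Lambda^C$. For fixed $L$ this
is the ordinary uniform $\OO(G)$.

\begin{theorem}\label{main}
Let $u$ solve \eqref{DP}--\eqref{IC} with $\kappa=1$, and assume \eqref{hyp}.
Then the following expansions hold as $t\to+\infty$, for every $N\ge1$.
\begin{itemize}
\item \textbf{The zone $\mathcal T_1$.} Put $\rho=|r(\sqrt3)|<1$ and
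\[
\eps=\Big(\frac{9t}{32}\Big)^{-1/3},\qquad s=-\eps\Big(x+\frac{3t}8\Big),\qquad
\varphi=\sqrt3\Big(x-\frac{3t}4\Big)+\varphi_0,
\]
where $\varphi_0=\arg\check r(\sqrt3)+\arctan\frac1{\sqrt7}$ (arbitrary if
$\rho=0$). Uniformly for $s\ge-L$,
\begin{equation}\label{exp1}
u(x,t)=\sum_{n=1}^N\eps^nu_n(s,\varphi)+\OL\big(t^{-(N+1)/3}\big).
\end{equation}
Each $u_n$ is a trigonometric polynomial in $\varphi$, and
\begin{equation}\label{lead1}
u_1=-\frac{9\sqrt3}{4\sqrt{14}}\,v(s)\sin\varphi,\qquad
\frac1{2\pi}\int_0^{2\pi}u_2(s,\varphi)\,d\varphi=-\frac9{28}\,v(s)^2 .
\end{equation}

\item \textbf{The zone $\mathcal T_2$.} Put $\rho=r(0)\in[-1,1)$,
$\eps=(9t)^{-1/3}$ and $s=\eps(x-3t-x_0)$. Here $x_0=0$ if $\rho=0$, and
otherwise $x_0$ is the real number
\begin{equation}\label{x0}
x_0=\frac{r'(0)}{\ii\rho}+\frac1{2\sqrt3}
+\frac{T'(1/\sqrt3)}{T(1/\sqrt3)}-\log T(1).
\end{equation}
Uniformly for $s\ge-L$ and $x\le c_*t$,
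\begin{equation}\label{exp2}
u(x,t)=\sum_{n=2}^N\eps^nu_n(s)+\OL\big(t^{-(N+1)/3}\big),
\end{equation}
where
\begin{equation}\label{lead2}
u_2=-\frac92\big(v'+v^2\big),\qquad
u_3=\begin{cases}0,&\rho\ne0,\\ -\frac92\,\ii r'(0)\Ai'(s),&\rho=0.\end{cases}
\end{equation}
\end{itemize}
In both zones the $u_n$ are real, smooth, independent of $t$, $N$ and $L$, and
rapidly decreasing as $s\to+\infty$.
\end{theorem}

A fixed $L$ covers the zones of \cite{WZF}. In $\mathcal T_1$ the first term
then has error $\OO(t^{-2/3})$, and by \eqref{lead1} this cannot be improved
when $\rho\ne0$. In $\mathcal T_2$ we obtain, for $\rho\neq0$,
\[
u(x,t)=-\frac92\,(9t)^{-2/3}\big(v'(s)+v(s)^2\big)+\OO(t^{-4/3}),
\]
and for generic data $-v$ is the Hastings--McLeod solution. One may also let $L$
grow. Given $N$ and $\delta'>0$, there is $\delta>0$ such that the remainders
are $\OO(t^{-(N+1)/3+\delta'})$ for $s\ge-t^{\delta}$ if $|\rho|<1$, and for
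$s\ge-\delta(\log t)^{2/3}$ if $\rho=-1$. For the Korteweg--de Vries (KdV)
equation, $(\log t)^{2/3}$ is the scale of the collisionless shock \cite{DVZ}.
We do not treat the shock region itself.

Painlev\'e II entered long-time asymptotics through the work of Ablowitz and
Segur on KdV \cite{AS1}. They also linearized it by a Marchenko equation with
Airy kernel \cite{AS2}, which is our local model. RH proofs of Painlev\'e
asymptotics are available for the modified KdV equation \cite{DZ}, the
Camassa--Holm equation \cite{BIS} and its modified version \cite{XYZ}. The
Hastings--McLeod solution appears in this way for the Boussinesq equation
\cite{ChL2} and the Manakov system \cite{ZGLL}. Expansions to all orders in a
Painlev\'e zone were proved for the modified KdV equation and its hierarchy in
\cite{ChL1,HZ}, by steepest descent. Our proof deforms no contours.

Several other ingredients are borrowed. The construction of eigenfunctions of a
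third-order operator from Wronskians of adjoint solutions is classical
\cite{Kaup,DTT}, and the use of a single scalar eigenfunction follows Caudrey
\cite{Cau}. Large residues are made small by a rational factor, as in
\cite{DKKZ}. Our proof that the eigenvalues are real and simple was prompted by
the total positivity argument of Lundmark and Szmigielski \cite{LS} for peakons,
where $\kappa=0$.

Section \ref{sec2} develops the direct scattering theory and the scalar RH
problem. Section \ref{sec3} proves that a complete expansion exists, treating
the two zones together. Sections \ref{sec4} and \ref{sec5} compute the first
coefficients and finish the proof of Theorem \ref{main}. The appendices contain
an oscillatory integral and the Painlev\'e II model.

\section{A Scalar RH Characterization of the DP Equation}\label{sec2}

\subsection{Lax pair and Jost solutions}

We write $\jb{z}=1+|z|$. Put
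\[
w=1+u-u_{xx},\qquad q=w^{1/3},\qquad y=x-\int_x^\infty(q-1)\,dx' .
\]
Equation \eqref{DP} reads $q_t+(uq)_x=0$, so $y_x=q$ and $y_t=-uq$. Let
$E_\zeta$ be the solution space of
\begin{equation}\label{Lax}
\psi_{xxx}-\psi_x=\zeta w\psi .
\end{equation}
The Lax pair of \cite{DHH} states that, for $\zeta\ne0$, the operator
\[
D_\zeta\psi=\psi_t-\zeta^{-1}(\psi_{xx}-\psi)+u\psi_x-u_x\psi
\]
maps $t$-dependent elements of $E_\zeta$ into $E_\zeta$. Define
\[
W(\psi_1,\psi_2)=\psi_1\psi_{2,x}-\psi_{1,x}\psi_2,\qquad
[\psi,\chi]=\psi_{xx}\chi-\psi_x\chi_x+\psi\chi_{xx}-\psi\chi .
\]
Let $\psi,\psi_j\in E_\zeta$ and $\chi\in E_{-\zeta}$. Differentiation shows that
$W(\psi_1,\psi_2)\in E_{-\zeta}$ and that $[\psi,\chi]$ is independent of $x$.
This pairing is nondegenerate. Direct calculation gives
\begin{align}
&W(\chi,W(\psi_1,\psi_2))=[\chi,\psi_2]\psi_1-[\chi,\psi_1]\psi_2,\label{id1}\\
&[W(\psi_1,\psi_2),\psi_3]=\det(\partial_x^{l-1}\psi_j)_{l,j=1}^3,\label{id2}\\
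&(D_{-\zeta}+\zeta^{-1})W(\psi_1,\psi_2)
=W(D_\zeta\psi_1,\psi_2)+W(\psi_1,D_\zeta\psi_2).\label{id3}
\end{align}
Apply $D_\zeta$ to \eqref{id1} with independent $\psi_1,\psi_2$ and use
\eqref{id3} twice. The result is
\begin{equation}\label{id4}
\partial_t[\psi,\chi]=[D_\zeta\psi,\chi]+[\psi,D_{-\zeta}\chi].
\end{equation}

We use the parameter $\lambda$, with $\zeta=\lambda^3-\lambda$. The hyperbola
$\Gamma$ given by $3(\re\lambda)^2-(\im\lambda)^2=1$ has the two branches
\[
\gamma_\pm(p)=\pm\sigma+\frac{\ii p}2,\qquad
\sigma=\sigma(p)=\sqrt{\frac{4+p^2}{12}},\qquad p\in\R .
\]
It divides the plane into domains $\Omega_-\ni-1$, $\Omega_0\ni0$ and
$\Omega_+\ni1$. The other two roots $\lambda'$ of the cubic
$\lambda'^3-\lambda'=\zeta$ satisfy $\lambda^2+\lambda\lambda'+\lambda'^2=1$.
Hence $\re\lambda'=\re\lambda$ holds exactly when $\lambda\in\Gamma$ and
$\lambda'=\bar\lambda$. So $\lambda$ is the root with the smallest, middle or
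largest real part when it lies in $\Omega_-$, $\Omega_0$ or $\Omega_+$,
respectively.

\begin{lemma}\label{jost}
For $\lambda\in\overline{\Omega}_+$ there are unique solutions
\[
g(\lambda)=q^{-1}e^{\lambda y}n(y,\lambda)\in E_\zeta,\qquad
f(\lambda)=q^{-1}e^{-\lambda y}\tilde n(y,\lambda)\in E_{-\zeta}
\]
such that $n-1$ decreases rapidly as $y\to-\infty$, and $\tilde n-1$ as
$y\to+\infty$, together with all $y$-derivatives. They are holomorphic in
$\Omega_+$, smooth up to the boundary, and real for real $\lambda$. For fixed
$t$ and all $j,l$,
\begin{equation}\label{nbound}
|\partial_\lambda^l\partial_y^j(n-1)|+|\partial_\lambda^l\partial_y^j(\tilde n-1)|
\le C_{jl}\jb{\lambda}^{-1}\jb{y}^{C_{jl}} .
\end{equation}
Moreover, $D_\zeta g=-g/\lambda$ and $D_{-\zeta}f=f/\lambda$ for $\lambda\ne1$.
\end{lemma}

\begin{proof}
We treat $g$; the proof for $f$ is symmetric. As in \cite{DHH}, regard
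$\phi=q\psi$ as a function of $y$. With primes for $y$-derivatives, \eqref{Lax}
becomes
\begin{equation}\label{KK}
\phi'''-\phi'-\zeta\phi=2(V\phi)'-V'\phi,\qquad
2V=2(q'/q)'+(q'/q)^2+q^{-2}-1\in\mathcal S(\R).
\end{equation}
Let $G(z)=\frac1{2\pi\ii}\oint e^{kz}(k^3-k-\zeta)^{-1}dk$, the contour
enclosing all three roots. Then
\[
|\partial_\lambda^l(e^{-\lambda z}G^{(j)}(z))|
\le C_l\jb{\lambda}^{j-2}\jb{z}^{C_l},\qquad z\ge0,\quad j=0,1,2 .
\]
For $|\lambda|\ge2$ this follows by taking residues, since the roots are
separated by a multiple of $|\lambda|$ and have real part at most $\re\lambda$.
For $|\lambda|\le2$, take the contour at distance $\jb z^{-1}$ from the roots.
Consider the Volterra equation
\[
n(y)=1+\int_0^\infty e^{-\lambda z}
\big(2G'(z)V(y-z)-G(z)V'(y-z)\big)n(y-z)\,dz .
\]
Since $\jb z\le\jb y\jb{y-z}$ and $V\in\mathcal S$, its Neumann series converges
in the norm $\sup\jb y^{-C}|n|$, uniformly in $\lambda$. Each derivative of $n$
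in $y$, $\lambda$ or $t$ solves the same equation with a forcing term built from
lower derivatives. Induction gives \eqref{nbound}, the regularity in $\lambda$,
and the rapid decay of $n-1$ and $\partial_tn$ at $-\infty$.

If $\phi$ solves \eqref{KK} and $e^{-\lambda y}\phi$ decreases rapidly at
$-\infty$ with its derivatives, then by variation of constants
$e^{-\lambda y}\phi$ solves the homogeneous Volterra equation, so $\phi=0$. This
proves uniqueness. Applied to $\phi=q(D_\zeta g+g/\lambda)$, it proves the last
assertion.
\end{proof}

\subsection{Scattering data}

With $\mu=\gamma_+(p)$, define
\[
A(\lambda)=[g(\lambda),f(\lambda)],\qquad
a(\lambda)=\frac{A(\lambda)}{3\lambda^2-1},\qquad
B(p)=[g(\mu),f(\bar\mu)] .
\]
By \eqref{id4} and $|\mu|^2=(1+p^2)/3$,
\begin{equation}\label{ABt}
\partial_tA=0,\qquad \partial_tB=\frac{3\ii p}{1+p^2}\,B .
\end{equation}
In the variables $\phi=q\psi$, $\tilde\phi=q\chi$ the pairing is
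$\phi''\tilde\phi-\phi'\tilde\phi'+\phi\tilde\phi''-(1+2V)\phi\tilde\phi$. As
$y\to+\infty$ we may drop $V$ and replace $qf$ by its exponential.
Differentiating the resulting expression with the help of \eqref{KK} and
integrating from $-\infty$, we find
\[
A=3\lambda^2-1+\int_\R(2\lambda V-V')\,n(y,\lambda)\,dy,\qquad
B=\int_\R e^{\ii py}(2\bar\mu V-V')\,n(y,\mu)\,dy .
\]
By \eqref{nbound}, $a=1+\OO(\lambda^{-1})$ at infinity and the derivatives of $A$
grow at most polynomially. Integration by parts gives $B\in\mathcal S(\R)$.

For $\lambda=1$ we have $\zeta=0$. With $I=\int_\R(q-1)\,dx$, uniqueness gives
\begin{equation}\label{at1}
f(1)=e^{-x},\qquad g(1)=e^{x-I},\qquad a(1)=e^{-I}.
\end{equation}

\begin{proposition}\label{spec}
The function $A$ is positive on $[1,\infty)$, and
\begin{equation}\label{unit}
|A(\mu)|^2-|B(p)|^2=p^2A(2\sigma),\qquad p\in\R .
\end{equation}
Its only possible zero on $\partial\Omega_+$ is a simple zero at $1/\sqrt3$. Its
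zeros $\alpha_j$ in $\Omega_+$ are finite in number, simple, and contained in
$(1/\sqrt3,1)$.
\end{proposition}

\begin{proof}
\emph{Step I: a positive system.} In this proof primes denote $x$-derivatives.
Set
\[
(Y_1,Y_2,Y_3)=(g,\ g'+g,\ g''+g'),\qquad
(\tilde Y_1,\tilde Y_2,\tilde Y_3)=(f,\ -f'-f,\ f''+f'),
\]
and $Y_{j+3}=\zeta Y_j$, $\tilde Y_{j+3}=\zeta\tilde Y_j$. With the $3$-periodic
sequences $(d_j)=(-1,0,1)$ and $(e_j)=(1,1,w)$, we have
\begin{equation}\label{Ysys}
Y_j'=d_jY_j+e_jY_{j+1},\qquad
-\tilde Y_j'=-d_j\tilde Y_j+e_j\tilde Y_{j+1},\qquad
A=Y_1\tilde Y_3+Y_2\tilde Y_2+Y_3\tilde Y_1 .
\end{equation}
The ratios $Y_{j+1}/Y_j$, $j=1,2,3$, tend to $\lambda+1,\lambda,\lambda-1$ as
$x\to-\infty$. The ratios $\tilde Y_{j+1}/\tilde Y_j$ tend to
$\lambda-1,\lambda,\lambda+1$ as $x\to+\infty$. If $\lambda>1$, the $Y_j$ are
positive near $-\infty$ and stay positive because $e_j>0$. The same holds for
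the $\tilde Y_j$, starting from $+\infty$. With \eqref{at1} this gives $A>0$ on
$[1,\infty)$.

\emph{Step II: no zeros off the real axis.} Let $\lambda\in\Omega_+$ with
$\im\lambda>0$. Then $\im\zeta>0$. The sum of the principal arguments of
$\lambda-1,\lambda,\lambda+1$ is a continuous argument of $\zeta$ and is small
near $(1,\infty)$, so it lies in $(0,\pi)$. Therefore
\[
P_j=\im(\bar Y_jY_{j+1}),\qquad Q_j=\im(\bar Y_jY_{j+2}),\qquad j=1,2,3,
\]
are positive near $x=-\infty$. By \eqref{Ysys},
\[
P_j'=(d_j+d_{j+1})P_j+e_{j+1}Q_j,\qquad
Q_j'=(d_j+d_{j+2})Q_j+e_jP_{j+1}+e_{j+2}|Y_j|^2\im\zeta,
\]
where $P_4=|\zeta|^2P_1$. While all six functions are positive, each satisfies
$F'\ge-F$. Hence they are positive on $\R$. It follows that
$\theta_j=\arg(Y_{j+1}/Y_j)$ satisfy $\theta_1,\theta_2>0$ and
$\theta_1+\theta_2<\pi$. The same holds for
$\tilde\theta_j=\arg(\tilde Y_{j+1}/\tilde Y_j)$. By \eqref{Ysys},
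$A/(Y_1\tilde Y_1)$ is a sum of three nonzero numbers with arguments
\begin{equation}\label{angles}
\tilde\theta_1+\tilde\theta_2,\qquad \theta_1+\tilde\theta_1,\qquad
\theta_1+\theta_2 .
\end{equation}
Any two of these differ by less than $\pi$. So the three numbers lie in an open
half-plane, and $A\ne0$. The case $\im\lambda<0$ follows by conjugation.

\emph{Step III: simplicity.} Suppose $A(\alpha)=0$ with
$\alpha\in(1/\sqrt3,1)$. At $\lambda=\alpha$ none of the $Y_j,\tilde Y_j$
vanishes on an interval, since \eqref{Ysys} would then force $g=0$ or $f=0$.
Their zero sets are thus nowhere dense, and we fix an $x$ outside all of them.
As $\lambda\to\alpha$ from the upper half-plane, the angles \eqref{angles}
converge to limits that differ by at most $\pi$, and $Y_1\tilde Y_1$ has a
nonzero limit. Hence $A$ maps a small upper half-disk centered at $\alpha$ into a
sector of opening $3\pi/2$. This is impossible at a multiple zero.

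\emph{Step IV: the boundary.} Write $g=g(\mu)$ and $f=f(\mu)$. The other two
roots are $\bar\mu$ and $-2\sigma$. Uniqueness in Lemma \ref{jost} gives
\begin{equation}\label{Wgg}
W(\bar g,g)=\ii p\,g(2\sigma),\qquad W(f,\bar f)=\ii p\,f(2\sigma).
\end{equation}
By the cyclic symmetry of \eqref{id2} and by \eqref{id1},
\[
-p^2A(2\sigma)=[W(\bar g,g),W(f,\bar f)]=[W(g,W(f,\bar f)),\bar g]
=[Bf-A(\mu)\bar f,\bar g]=|B|^2-|A(\mu)|^2 .
\]
This is \eqref{unit}. Since $2\sigma>1$, we have $A(2\sigma)>0$, and the
assertion about $\partial\Omega_+$ follows. As $A$ is $C^1$ on the convex set
$\overline\Omega_+$, its zeros cannot accumulate at a simple boundary zero. They
cannot accumulate at infinity either, so they are finite in number.
\end{proof}

We define the reflection coefficients by
\begin{equation}\label{defr}
r(p)=-\frac{B(p)}{A(\gamma_+(p))}\bigg|_{t=0},\qquad r_-=r,\qquad
r_+=\frac{3\sigma+\ii p/2}{3\sigma-\ii p/2}\;r .
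\end{equation}

\begin{corollary}\label{corr}
We have $r_\pm\in\mathcal S(\R)$, $r_\pm(-p)=\overline{r_\pm(p)}$, and
$|r(p)|<1$ for $p\ne0$. If $A(1/\sqrt3)\ne0$, then $r(0)=-1$; otherwise
$-1<r(0)<1$. Finally, $|\check r|=|r|$.
\end{corollary}

\begin{proof}
Note that $B(0)=A(1/\sqrt3)$. If this number vanishes, divide $A(\mu)$ and $B$ by
$p$, and \eqref{unit} by $p^2$. All claims but the last now follow from
\eqref{unit} and the bounds on $A$ and $B$. The Jost solutions for $u_0(-x)$ are
$\check g(x)=e^{-\lambda I}f(-x)$ and $\check f(x)=e^{\lambda I}g(-x)$. Hence
$\check A=A$ and $\check B=e^{-\ii pI}\bar B$.
\end{proof}

The condition $A(1/\sqrt3)\neq0$ is open and dense in the convex set
\eqref{hyp}. Indeed, by the Volterra series for \eqref{Lax} in the variable $x$,
the number $e^{I/\sqrt3}A(1/\sqrt3)$ is continuous in $u_0$ and analytic along
segments. It is not identically zero, because its linear part at $0$ is
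$-\frac2{3\sqrt3}\int u_0$. This is the meaning of ``generic'' above.

\subsection{The scalar RH problem}

For $\lambda\in\overline\Omega_0$ the other two roots are
$\lambda_\pm=\frac12(-\lambda\pm\sqrt{4-3\lambda^2})\in\overline\Omega_\pm$;
note that $\re(4-3\lambda^2)>0$ there. Define
\begin{equation}\label{defm}
m(\lambda)=q\,e^{-\lambda y}\Psi(\lambda),\qquad
\Psi(\lambda)=\begin{cases}
f(-\lambda),&\lambda\in\Omega_-,\\[1mm]
\dfrac{W(f(\lambda_+),g(-\lambda_-))}{(\lambda_+-\lambda_-)\,a(-\lambda_-)},
&\lambda\in\Omega_0,\\[3mm]
g(\lambda)/a(\lambda),&\lambda\in\Omega_+ .
\end{cases}
\end{equation}
Let $m_{\rm l}$ and $m_{\rm r}$ be the boundary values on $\Gamma$ from the left
and from the right, and put
\[
\Theta(p)=py-\frac{3pt}{1+p^2}.
\]

\begin{RHP}\label{rhp}
Find a scalar function $m(\lambda)=m(\lambda;y,t)$ with these properties.
\begin{itemize}
\item Analyticity: $m$ is holomorphic off $\Gamma$, except for simple poles at
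$\alpha_j$ and $-\beta_j$, and is continuous up to $\Gamma$ from either side.
\item Jump relation: for $p\in\R$,
\[
m_{\rm r}(\gamma_\pm(p))=m_{\rm l}(\gamma_\pm(p))
+r_\pm(p)e^{-\ii\Theta(p)}m_{\rm l}(\gamma_\pm(-p)).
\]
\item Asymptotic behavior: $m=1+\OO(\lambda^{-1})$ as $\lambda\to\infty$.
\item Residue conditions: with nonzero constants $C_j^\pm$ and
$\mathcal E_j=e^{-(\alpha_j-\beta_j)(y-c_jt)}$,
\[
\res_{\alpha_j}m=C_j^+\mathcal E_j\,m(\beta_j),\qquad
\res_{-\beta_j}m=C_j^-\mathcal E_j\,m(-\alpha_j).
\]
\end{itemize}
\end{RHP}

\begin{proposition}\label{rhprop}
The function \eqref{defm} solves RH problem \ref{rhp}, and
\begin{equation}\label{rec}
x(y,t)=y+\frac12\log\frac{m(1)}{m(-1)},\qquad u(x(y,t),t)=\partial_tx(y,t).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{spec}, $1/a$ is continuous on $\overline\Omega_+$, including
the point $1/\sqrt3$, apart from simple poles at the $\alpha_j$. In $\Omega_0$
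the equation $-\lambda_-=\alpha_j$ has the single simple root
$\lambda=-\beta_j$. This proves the analyticity. The behavior at infinity follows
from \eqref{nbound} and $a=1+\OO(\lambda^{-1})$.

For the jumps we may assume $p\neq0$, by continuity. Write $f,g,A$ for the values
at $\mu$. We use \eqref{id1}, \eqref{Wgg} and
$(\lambda_+-\lambda_-)a(-\lambda_-)=A(-\lambda_-)/(\lambda-\lambda_-)$. At
$\lambda=\gamma_-(p)=-\bar\mu$ we get
\[
\Psi_{\rm r}(\lambda)=\frac{\ii p}{A}W(f(2\sigma),g)=\bar f-\frac BA f
=\Psi_{\rm l}(\lambda)-\frac BA\Psi_{\rm l}(\bar\lambda).
\]
On the right branch,
\[
\Psi_{\rm l}(\mu)=\frac{\mu+2\sigma}{\ii pA(2\sigma)}(B\bar g-\bar Ag),\qquad
\Psi_{\rm l}(\bar\mu)=\frac{\bar\mu+2\sigma}{\ii pA(2\sigma)}(A\bar g-\bar Bg).
\]
By \eqref{unit} and $3\mu^2-1=\ii p(\mu+2\sigma)$,
\[
\Psi_{\rm l}(\mu)-\frac BA\,\frac{\mu+2\sigma}{\bar\mu+2\sigma}\,
\Psi_{\rm l}(\bar\mu)=\frac{\ii p(\mu+2\sigma)}A\,g=\Psi_{\rm r}(\mu).
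\]
Together with \eqref{ABt}, these identities give the jump relation.

Now let $\alpha=\alpha_j$, $\beta=\beta_j$, $\zeta=\alpha^3-\alpha$ and
$b=\alpha+\beta>1$. The roots of the cubic are $\alpha,\beta,-b$. By decay at
infinity, $[f(b),f(\alpha)]=[g(b),g(\alpha)]=0$, whereas $[g(b),f(b)]>0$. So
$f(\alpha)$ and $g(b)$ are independent in $E_{-\zeta}$. By \eqref{id2} their
annihilator in $E_\zeta$ is spanned by $W(f(\alpha),g(b))$, hence by
$\Psi(\beta)$. It contains $g(\alpha)$ because $A(\alpha)=0$. Thus
$\res_\alpha\Psi=C(t)\Psi(\beta)$ with $C(t)\ne0$. Exchanging $f$ and $g$ shows
that $\res_{-\beta}\Psi$ is a nonzero multiple of $f(\alpha)=\Psi(-\alpha)$.

Lemma \ref{jost}, \eqref{id3} and
$\lambda^{-1}+\lambda_+^{-1}+\lambda_-^{-1}=-\zeta^{-1}$ give
$D_\zeta\Psi=-\Psi/\lambda$ in all three domains. Hence both proportionality
factors are constant multiples of $e^{t(1/\beta-1/\alpha)}$. This yields the
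residue conditions.

Finally, \eqref{at1} gives $m(\pm1)=qe^{\pm(x-y)}$, and $y_x=q$, $y_t=-uq$ give
$\partial_tx=u$.
\end{proof}

The exponents $\alpha_j-\beta_j$ lie in $(0,1)$. This is the location of the
poles conjectured in \cite[Section 3.2]{BS}. We shall use only that $m$ is a
solution of RH problem \ref{rhp}, so no uniqueness assumption is needed.

\subsection{An RH problem with small residues}\label{cases}

The function $u(-x,-t)$ solves \eqref{DP} with datum $u_0(-x)$. We may therefore
study $\mathcal T_1$ in the limit $t\to-\infty$. This avoids dividing by
$1-|r|^2$, which generically vanishes at $p=0$. We consider two cases:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c|c|c}
&\text{limit}&c&\eps&p_*&\rho&\tilde m&x_\infty\\ \hline
\text{Case 1}&t\to-\infty&-\frac38&|9t/32|^{-1/3}&\sqrt3&|r(\sqrt3)|&m&0\\
\text{Case 2}&t\to+\infty&3&(9t)^{-1/3}&0&r(0)&Tm&-\log T(1)
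\end{array}
\]
Until we return to the variable $x$, we write
\[
s=\eps(y-ct),\qquad \Phi=\Theta(p_*),\qquad P=\{p_*,-p_*\}.
\]
In Case 2 the set $P$ has one element and $\Phi=0$. We work in the region
$s\ge-L$, with the extra restriction $y\le c_*t$ in Case 2. In both cases
\[
\Theta(p)=\frac{ps}\eps+\frac{\vartheta(p)}{\eps^3},
\]
where $\vartheta$ is the odd function with
\begin{equation}\label{vth}
\vartheta'(p)=\frac{4(p^2-3)^2}{3(1+p^2)^2}\quad\text{(Case 1)},\qquad
\vartheta'(p)=\frac{p^2(3+p^2)}{3(1+p^2)^2}\quad\text{(Case 2)}.
\end{equation}
Thus $\vartheta'(p)\sim(p-p_0)^2$ at each $p_0\in P$, and $\vartheta'$ has a
positive lower bound away from $P$.

The function $\tilde m$ satisfies the jump relation with $r_\pm$ replaced by
\begin{equation}\label{rt}
\tilde r_\pm=r_\pm\quad\text{(Case 1)},\qquad
\tilde r_\pm(p)=r_\pm(p)\frac{T(\gamma_\pm(p))}{T(\gamma_\pm(-p))}
\quad\text{(Case 2)}.
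\end{equation}
These are Schwartz functions with $|\tilde r_\pm|=|r|$,
$\tilde r_\pm(-p)=\overline{\tilde r_\pm(p)}$ and $\tilde r_\pm(0)=r(0)$.

In Case 1 we have $y\ge0$ for $|t|\ge CL^C$, so $\mathcal E_j$ is exponentially
small. In Case 2 the factor $T$ moves the poles to $\beta_j$ and $-\alpha_j$. The
new residues are constant multiples of $\mathcal E_j^{-1}\tilde m(\alpha_j)$ and
$\mathcal E_j^{-1}\tilde m(-\beta_j)$, and $\mathcal E_j^{-1}$ is exponentially
small because $y\le c_*t$. In both cases the sum of the principal parts of
$\tilde m$ therefore has the form
\begin{equation}\label{Pi}
\Pi(\lambda)=\sum_l\frac{\varpi_l\,\tilde m(z_l')}{\lambda-z_l},\qquad
|\varpi_l|\le Ce^{-|t|/C},
\end{equation}
with fixed distinct points $z_l,z_l'\notin\Gamma$. Since
$T(-\lambda)=1/T(\lambda)$ and $T(1)>0$, formula \eqref{rec} becomes
\begin{equation}\label{defX}
X(y,t):=x-y-x_\infty=\frac12\log\frac{\tilde m(1)}{\tilde m(-1)} .
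\end{equation}

\section{Asymptotic Analysis to All Orders}\label{sec3}

On each branch of $\Gamma$ the Cauchy kernel is the sum of the Cauchy kernel of a
line and a smooth kernel. The first part gives a Hankel operator, which we
invert. The second part then has size $\eps$ and can be iterated.

\subsection{Reduction to Marchenko equations}

Let $C_b^\infty$ denote the smooth functions that are bounded with all their
derivatives. For $\iota=\pm$ put
\[
h_\iota(p)=\tilde m_{\rm l}(\gamma_\iota(-p)),\qquad
\nu_\iota=\tilde r_\iota e^{-\ii\Theta}h_\iota\in L^1\cap L^2,\qquad
\chi^\iota_\lambda(p)=\frac{\gamma_\iota'(p)}{\ii(\lambda-\gamma_\iota(p))}.
\]
Cauchy's formula in the three domains gives
\begin{equation}\label{cauchy}
\tilde m(\lambda)=1+\Pi(\lambda)
+\sum_\iota\frac1{2\pi}\int_\R\chi^\iota_\lambda\,\nu_\iota\,dp,
\qquad\lambda\notin\Gamma .
\end{equation}
The kernels
\[
S_{\iota\iota'}(p,p')=\chi^{\iota'}_{\gamma_\iota(-p)}(p')
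+\frac{\delta_{\iota\iota'}}{\ii(p+p')}
\]
belong to $C_b^\infty(\R^2)$. For $\iota\ne\iota'$ this holds because the
branches are a positive distance apart. For $\iota=\iota'$ we have
$S_{\iota\iota}=\ii\partial_{p'}\log\int_0^1\gamma_\iota'(p'-\theta(p+p'))\,d\theta$,
and the integral has imaginary part $\frac12$. Define
\begin{align}
\phi_\iota(p)&=1+\Pi(\gamma_\iota(-p))
+\sum_{\iota'}\frac1{2\pi}\int_\R S_{\iota\iota'}(p,p')\nu_{\iota'}(p')\,dp',
\label{defphi}\\
K_\iota(Z)&=\frac1{2\pi\eps}\int_\R\nu_\iota(p)e^{-\ii pZ/\eps}dp,\qquad Z\ge0 .
\label{defK}
\end{align}
Then $\phi_\iota\in C_b^\infty(\R)$ and $K_\iota\in L^2(0,\infty)$. For small
$\delta>0$ the point $\lambda=\gamma_\iota(-p+\ii\delta)$ lies to the left of the
branch $\gamma_\iota$. Insert it in \eqref{cauchy}, use
$1/(\ii k)=-\int_0^\infty e^{\ii kz}dz$ for $\im k>0$, and let $\delta\to0$. We
obtain, with convergence in $L^2(dp)$,
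\begin{equation}\label{h}
h_\iota(p)=\phi_\iota(p)-\int_0^\infty K_\iota(Z)e^{-\ii pZ/\eps}dZ .
\end{equation}

For $b\in\mathcal S(\R)$ set
\begin{equation}\label{defJ}
J[b](\varsigma)=\frac1{2\pi\eps}\int_\R b(p)
e^{-\ii(p\varsigma/\eps+\vartheta(p)/\eps^3)}dp,\qquad J_s[b](Z)=J[b](s+Z).
\end{equation}
Let $\bJ[b]$ be the operator on $L^2(0,\infty)$ with kernel $J[b](s+Z+Z')$. By
Plancherel's theorem, $\|\bJ[b]\|\le\sup|b|$. We write
$(F,\tilde F)=\int_0^\infty F\tilde F\,dZ$. Substituting \eqref{h} into
\eqref{defK} gives the Marchenko equations
\[
(1+\bJ[\tilde r_\iota])K_\iota=J_s[\tilde r_\iota\phi_\iota].
\]
Lemma \ref{Blem} below shows that the operator on the left is invertible. Using
\eqref{h} once more, we get for every $\chi\in C_b^\infty$
\begin{equation}\label{nuB}
\frac1{2\pi}\int_\R\chi\,\nu_\iota\,dp=\eps\,\cB_\iota(\chi,\phi_\iota),
\end{equation}
where
\begin{equation}\label{defB}
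\cB_\iota(\chi,\phi)=J[\tilde r_\iota\chi\phi](s)
-\big(J_s[\tilde r_\iota\chi],\,
(1+\bJ[\tilde r_\iota])^{-1}J_s[\tilde r_\iota\phi]\big).
\end{equation}

\subsection{Asymptotic analysis of the Hankel part}

A \emph{profile} is a smooth function $F(s,\Phi,Z)$ on $\R^2\times[0,\infty)$ with
the following properties. It does not depend on $t$ or $L$, it is a trigonometric
polynomial in $\Phi$, and it is $\OL(\jb s^{-M}\jb Z^{-M})$ on $s\ge-L$ for every
$M$, as is each of its derivatives. A \emph{coefficient} is a function
$F(s,\Phi)$ with the same properties without the variable $Z$. A quantity $F$ is
\emph{expandable} if there are coefficients $F_n$ such that
\[
F=\sum_{n=0}^{N-1}\eps^nF_n(s,\Phi)+\OL(\eps^N)\qquad\text{for every }N .
\]
Coefficients are closed under sums, products, differentiation and multiplication
by $s$. We use the notation of Appendix \ref{appB}: $\Ai_s(Z)=\Ai(s+Z)$, the
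operator $\bA_s$ has kernel $\Ai(s+Z+Z')$, and $U(s)=\int_s^\infty v^2$.

\begin{lemma}\label{Blem}
Fix $\iota$, and put $\tau(p_0)=\tilde r_\iota(p_0)e^{-\ii\Theta(p_0)}$ for
$p_0\in P$.
\begin{itemize}
\item[(a)] $\|(1+\bJ[\tilde r_\iota])^{-1}\|=\OL(1)$.
\item[(b)] There is $n_0$ such that
$\cB_\iota(\chi,\phi)=\OL(\|\chi\|_{C^{n_0}}\|\phi\|_{C^{n_0}})$, uniformly in
$\chi,\phi\in C_b^\infty$.
\item[(c)] $\cB_\iota(\chi,\phi)$ is expandable, uniformly for $\chi,\phi$ in
bounded subsets of $C_b^\infty$. Each coefficient is bilinear in finitely many
derivatives of $\chi$ and $\phi$ at the points of $P$. With $v/\rho$ read as
$\Ai$ when $\rho=0$,
\begin{equation}\label{Blead}
\cB_\iota(\chi,1)=\sum_{p_0\in P}\chi(p_0)
\Big(\tau(p_0)\frac{v(s)}\rho-U(s)\Big)+\OL(\eps).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
At $\varsigma=s+Z$ the remainder in Lemma \ref{osc} is $\OL(\eps^N\jb Z^{-2})$.
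So the expansion of that lemma holds for $J_s[b]$ in $L^2$, and for $\bJ[b]$ in
the Hilbert--Schmidt norm.

(a) In Case 2 we have $\bJ[\tilde r_\iota]=\rho\bA_s+\OL(\eps)$, and Lemma
\ref{resolv} applies. In Case 1 we have $|\tilde r_\iota|<1$ on $P$. Choose a
cutoff $\chi_0$, equal to $1$ near $P$, with $\sup|\chi_0\tilde r_\iota|<1$. Then
$\|\bJ[\chi_0\tilde r_\iota]\|\le\sup|\chi_0\tilde r_\iota|$, while
$\bJ[(1-\chi_0)\tilde r_\iota]=\OL(\eps)$ by Lemma \ref{osc}.

(b) This follows from (a) and Lemma \ref{osc} with $N=0$.

(c) Call $\sum_{p_0\in P}e^{-\ii p_0Z/\eps}F_{p_0}(s,\Phi,Z)$ a \emph{wave} if the
$F_{p_0}$ are profiles. The function $\Ai(s+Z)$ and its derivatives are profiles,
and $\Theta(\pm p_*)=\pm\Phi$. By Lemma \ref{osc}, $J_s[\tilde r_\iota\phi]$ has
an expansion in powers of $\eps$ whose terms are waves. Its leading profiles are
$\tau(p_0)\phi(p_0)\Ai_s$.

For a profile $F$ and fixed real $k\ne0$, integration by parts gives
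\begin{equation}\label{ibp}
\int_0^\infty e^{-\ii kZ/\eps}F\,dZ
=\sum_{j=0}^{N-1}\Big(\frac\eps{\ii k}\Big)^{j+1}\partial_Z^jF\big|_{Z=0}
+\OL(\eps^N).
\end{equation}
Hence the pairing of two waves is expandable, with leading coefficient
$\sum_{p_0}(F_{p_0},\tilde F_{-p_0})$. Next, when $\bJ[\tilde r_\iota]$ acts on a
wave, it produces the terms
\[
e^{-\ii p_0Z/\eps}\int_0^\infty e^{-\ii(p_0+p_1)Z'/\eps}
\Ai^{(j)}(s+Z+Z')F_{p_1}(s,\Phi,Z')\,dZ',\qquad p_0,p_1\in P .
\]
If $p_1=-p_0$, the integral is a profile. Otherwise the integration by parts in
\eqref{ibp} expands it in profiles, starting at order $\eps$, with remainder
$\OL(\eps^N\jb Z^{-2})$. So $1+\bJ[\tilde r_\iota]$ maps the wave with profiles
$F_{p_0}$ to a function with an $L^2$ expansion in waves, whose leading profiles
are
\[
G_{p_0}=F_{p_0}+\tau(p_0)\bA_sF_{-p_0}.
\]
Since $\tau(p_0)\tau(-p_0)=\rho^2$, this relation is inverted by
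\begin{equation}\label{inv}
F_{p_0}=(1-\rho^2\bA_s^2)^{-1}\big(G_{p_0}-\tau(p_0)\bA_sG_{-p_0}\big).
\end{equation}

The map \eqref{inv} takes profiles to profiles. Indeed, by Lemma \ref{resolv} the
operator $R=(1-\rho^2\bA_s^2)^{-1}$ and its $s$-derivatives have norm $\OL(1)$.
In the identity $RG=G+\rho^2\bA_s(\bA_sRG)$, the outer factor $\bA_s$ supplies
smoothness and decay by the Cauchy--Schwarz inequality.

We can therefore construct waves $K^{(0)},K^{(1)},\dots$ one after another so
that
\[
(1+\bJ[\tilde r_\iota])\sum_{n<N}\eps^nK^{(n)}
=J_s[\tilde r_\iota\phi]+\OL(\eps^N)\quad\text{in }L^2 .
\]
By (a), the sum equals $(1+\bJ[\tilde r_\iota])^{-1}J_s[\tilde r_\iota\phi]$ up to
$\OL(\eps^N)$. Inserting it in \eqref{defB} shows that $\cB_\iota$ is expandable.
The dependence on $\chi$ and $\phi$ and the uniformity are inherited from Lemma
\ref{osc}.

For $\phi=1$ the profiles of $K^{(0)}$ are
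$F_{p_0}=R(\tau(p_0)\Ai_s-\rho^2\bA_s\Ai_s)$. The leading coefficient of
$\cB_\iota(\chi,1)$ is then
\[
\sum_{p_0}\chi(p_0)\tau(p_0)\big(\Ai(s)-(\Ai_s,F_{-p_0})\big)
=\sum_{p_0}\chi(p_0)F_{p_0}\big|_{Z=0}.
\]
By \eqref{TW} this is \eqref{Blead}.
\end{proof}

\subsection{Asymptotic analysis of the smooth part}

Put
\[
\chi^\iota=\frac12(\chi_1^\iota-\chi_{-1}^\iota)
=\frac{\gamma_\iota'}{\ii(1-\gamma_\iota^2)}.
\]

\begin{proposition}\label{Xprop}
There are real coefficients $X_n$ such that, for every $N$,
\begin{equation}\label{Xexp}
X(y,t)=\sum_{n=1}^{N-1}\eps^nX_n(s,\Phi)+\OL(\eps^N).
\end{equation}
Here $X_1$ is the leading coefficient of $\sum_\iota\cB_\iota(\chi^\iota,1)$.
\end{proposition}

\begin{proof}
By \eqref{cauchy}, \eqref{defphi} and \eqref{nuB},
\begin{align}
\tilde m(\lambda)&=1+\Pi(\lambda)
+\eps\sum_\iota\cB_\iota(\chi_\lambda^\iota,\phi_\iota),\label{sys1}\\
\phi_\iota(p)&=1+\Pi(\gamma_\iota(-p))
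+\eps\sum_{\iota'}\cB_{\iota'}(S_{\iota\iota'}(p,\cdot),\phi_{\iota'}).\label{sys2}
\end{align}
Derivatives of \eqref{sys2} in $p$ fall only on $\Pi$ and $S_{\iota\iota'}$. The
number $Y=\sum_\iota\|\phi_\iota\|_{C^{n_0}}+\sum_l|\tilde m(z_l')|$ is finite.
By \eqref{Pi} and Lemma \ref{Blem}(b) it satisfies $Y\le C+\OL(\eps)Y$, so
$Y\le2C$. Consequently $\Pi$ is exponentially small away from its poles, and
$\phi_\iota=1+\OL(\eps)$ in every $C^j$ norm.

We claim that for every $N$, in every $C^j$ norm,
\[
\phi_\iota=1+\sum_{n=1}^{N-1}\eps^n\phi_{\iota,n}+\OL(\eps^N),
\]
where $\phi_{\iota,n}$ is a finite sum of coefficients multiplied by fixed
$C_b^\infty$ functions of $p$. We have just proved this for $N=1$. Assume it for
$N$ and insert it on the right of \eqref{sys2}. By Lemma \ref{Blem}(b) the
remainder contributes $\OL(\eps^{N+1})$. The other terms are expanded by Lemma
\ref{Blem}(c), which applies because
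$\{\partial_p^jS_{\iota\iota'}(p,\cdot):p\in\R\}$ is bounded in $C_b^\infty$. This
gives the claim for $N+1$.

In the same way, \eqref{sys1} shows that $(\tilde m(\pm1)-1)/\eps$ is expandable.
Expanding the logarithm in \eqref{defX} and taking real parts gives \eqref{Xexp}.
In particular,
\begin{equation}\label{X2}
X=\eps\sum_\iota\cB_\iota(\chi^\iota,\phi_\iota)
-\frac{(\tilde m(1)-1)^2-(\tilde m(-1)-1)^2}4+\OL(\eps^3),
\end{equation}
which identifies $X_1$.
\end{proof}

\subsection{Recovering the solution}

To apply \eqref{rec} we must differentiate \eqref{Xexp} in $t$ and pass from $y$
to $x$. Put $\omega_*=3p_*/(1+p_*^2)$.

\begin{proposition}\label{uprop}
Evaluate $s$ and $\Phi$ at $\bar y=x-x_\infty$ in place of $y$. There are real
coefficients $w_n$ such that, for every $N$,
\begin{equation}\label{uexp}
u(x,t)=\sum_{n=1}^{N}\eps^nw_n(s,\Phi)+\OL(\eps^{N+1}),
\end{equation}
uniformly for $s\ge-L$ (and $x\le c_*t$ in Case 2). Moreover,
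\begin{equation}\label{w12}
w_1=-\omega_*\partial_\Phi X_1,\qquad
w_2=-\omega_*\partial_\Phi X_2-c\,\partial_sX_1+p_*\omega_*X_1\partial_\Phi^2X_1 .
\end{equation}
In Case 2 we have $w_1=0$, $w_2=-3X_1'$ and $w_3=-3X_2'$.
\end{proposition}

\begin{proof}
Replacing $L$ by $L+1$ replaces $\Lambda$ by at most $\Lambda^2$, and $c_*$ may be
increased slightly. So \eqref{Xexp} remains valid after bounded changes of $y$
and $t$.

Equation \eqref{DP} can be written in the two forms
\[
(4-\partial_x^2)^{-1}\big((1-\partial_x^2)u_t+3u_x\big)+uu_x=0,\qquad
u_t+uu_x=-3\partial_x(1-\partial_x^2)^{-1}\Big(u+\frac{u^2}2\Big).
\]
The first shows that $\int u\,(1-\partial_x^2)(4-\partial_x^2)^{-1}u\,dx$ is
conserved, so $\|u(t)\|_{L^2}\le2\|u_0\|_{L^2}$. The kernel of
$\partial_x(1-\partial_x^2)^{-1}$ lies in $L^2\cap L^\infty$. So the second form
shows that $\partial_t^2X=u_t+uu_x$ is bounded, uniformly in $(y,t)$.

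At fixed $y$,
\begin{equation}\label{dt}
\partial_t(\eps^nX_n)=\eps^n\Big(-\omega_*\partial_\Phi-c\,\eps\partial_s
-\frac{n+s\partial_s}{3t}\Big)X_n,
\end{equation}
and $1/t$ is a constant multiple of $\eps^3$. Hence the remainder $\mathcal R$ in
\eqref{Xexp} satisfies $\partial_t^2\mathcal R=\OL(1)$. On an interval of length
$\ell=\eps^{N/2}$, Taylor's formula gives
\[
|\partial_t\mathcal R|\le2\ell^{-1}\sup|\mathcal R|
+\ell\sup|\partial_t^2\mathcal R|=\OL(\eps^{N/2}).
\]
Since $N$ is arbitrary, $u=\partial_tX$ has the expansion obtained from
\eqref{Xexp} by termwise differentiation.

The map $y\mapsto y+X(y,t)$ is increasing, and $|X(\bar y\pm1,t)|<1$. So the
point $y$ that corresponds to $x$ satisfies $|y-\bar y|<1$. With $s$ and $\Phi$
evaluated at $\bar y$, the difference $d=y-\bar y$ obeys
\[
d=-\sum_{n=1}^{N-1}\eps^nX_n(s+\eps d,\Phi+p_*d)+\OL(\eps^N).
\]
Thus $d=\OL(\eps)$. By Taylor's formula, each substitution of this identity into
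itself gains one power of $\eps$. So $d/\eps$ is expandable, with leading
coefficient $-X_1$. Inserting $s+\eps d$ and $\Phi+p_*d$ into the expansion of
$\partial_tX$ gives \eqref{uexp} and \eqref{w12}. In Case 2 we have
$p_*=\omega_*=0$. There the shift $\eps d$ and the last term of \eqref{dt} affect
$u$ only from order $\eps^4$ on.
\end{proof}

\section{Painlev\'e Expansion in Transition Zone $\mathcal T_1$}\label{sec4}

\subsection{The first coefficient}

We apply Case 1 to the solution $u(-x,-t)$. Its reflection coefficient is
$\check r$, and $|\check r(\sqrt3)|=\rho$ by Corollary \ref{corr}. From
$\gamma_+'=\frac{\ii}{6\sigma}(3\sigma-\ii p/2)$ and $1-\mu^2=2\sigma\bar\mu$ we
get
\begin{equation}\label{chi}
\chi^+(p)=\frac{3\sigma-\ii p/2}{12\sigma^2\bar\mu},\qquad
\chi^-(p)=\chi^+(-p)=\overline{\chi^+(p)} .
\end{equation}
With \eqref{defr} this gives
\[
\chi^+\check r_++\chi^-\check r_-
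=\frac{3\sigma+\ii p/2}{2\sigma(1+p^2)}\,\check r,\qquad
\chi^++\chi^-=\frac{3\sigma^2+p^2/4}{2\sigma^2(1+p^2)} .
\]
At $p=\sqrt3$ we have $\sigma^2=\frac7{12}$, and the two expressions equal
\[
\frac{3(\sqrt7+\ii)}{8\sqrt7}\,\check r(\sqrt3)
=\frac{3\rho}{2\sqrt{14}}\,e^{\ii\varphi_0}\qquad\text{and}\qquad\frac{15}{28}.
\]
The values at $-\sqrt3$ are the complex conjugates. Proposition \ref{Xprop} and
\eqref{Blead} yield
\begin{equation}\label{X1T1}
X_1=\frac3{\sqrt{14}}\,v(s)\cos(\Phi-\varphi_0)-\frac{15}{14}\,U(s).
\end{equation}

\subsection{Proof of Theorem \ref{main} for $\mathcal T_1$}

Here $c=-\frac38$, $\omega_*=\frac{3\sqrt3}4$ and $p_*\omega_*=\frac94$. Since
$U'=-v^2$, formulas \eqref{w12} and \eqref{X1T1} give
\[
w_1=\frac{9\sqrt3}{4\sqrt{14}}\,v\sin(\Phi-\varphi_0),\qquad
\frac1{2\pi}\int_0^{2\pi}w_2\,d\Phi
=\frac38\cdot\frac{15}{14}\,v^2-\frac94\cdot\frac9{28}\,v^2=-\frac9{28}\,v^2 .
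\]
The value $u(x,t)$ is the value of the reflected solution at $(-x,-t)$. At that
point $s=-\eps(x+\frac38t)$ and $\Phi-\varphi_0=-\varphi$. So Proposition
\ref{uprop} gives \eqref{exp1} and \eqref{lead1}, with
$u_n(s,\varphi)=w_n(s,\varphi_0-\varphi)$. \qed

\section{Painlev\'e Expansion in Transition Zone $\mathcal T_2$}\label{sec5}

\subsection{The first two coefficients}

We are now in Case 2. Put $H=v-U$, so that $H'=v'+v^2$. Since
$\vartheta(p)=p^3/3+\OO(p^5)$, Lemma \ref{osc} gives
\begin{equation}\label{J1}
J[b](\varsigma)=b(0)\Ai(\varsigma)+\ii\eps\,b'(0)\Ai'(\varsigma)
+\OL(\eps^2\jb\varsigma^{-2}).
\end{equation}
Inserting this in \eqref{defB} and using \eqref{Blead}, we find
\begin{align}
\cB_\iota(\chi,\phi)&=\chi(0)\phi(0)H+\OL(\eps),\label{B0}\\
\cB_\iota(\chi,1)&=\chi(0)H
+\eps\big(\chi'(0)H_1+\chi(0)\tilde r_\iota'(0)H_2\big)+\OL(\eps^2).\label{B1}
\end{align}
The functions $H_1$ and $H_2$ depend only on $s$ and $\rho$, and not on $\iota$.

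To find $H_2$, take $\chi=1$. If $\rho\ne0$, write
$\tilde r_\iota'(0)=\ii\rho d$ with $d$ real. Up to the remainder, \eqref{J1}
says that $J[\tilde r_\iota](\varsigma)=\rho\Ai(\varsigma-\eps d)$. Hence
$\cB_\iota(1,1)=H(s-\eps d)+\OL(\eps^2)$. If $\rho=0$, the second term of
\eqref{defB} is $\OL(\eps^2)$. Therefore
\begin{equation}\label{H2}
H_2=\ii H'/\rho\quad(\rho\ne0),\qquad H_2=\ii\Ai'\quad(\rho=0).
\end{equation}

By \eqref{chi}, $\chi^\pm(0)=\frac34$. The symmetry
$\gamma_-(p)=-\gamma_+(-p)$ cancels all other terms of order $\eps^2$ in
\eqref{X2}, as follows.
\begin{itemize}
\item By \eqref{chi}, $(\chi^+)'(0)+(\chi^-)'(0)=0$. So $H_1$ drops out.
\item By \eqref{sys2} and \eqref{B0},
$\phi_\iota=1+\eps H\sum_{\iota'}S_{\iota\iota'}(\cdot,0)+\OL(\eps^2)$. This
correction contributes $\frac34\eps^2H^2\sum_{\iota,\iota'}S_{\iota\iota'}(0,0)$.
The sum vanishes because $S_{-\iota,-\iota'}(p,p')=-S_{\iota\iota'}(-p,-p')$.
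\item We have $\sum_\iota\chi^\iota_\lambda(0)=\lambda/(\lambda^2-\frac13)$, so
$\tilde m(\pm1)=1\pm\frac32\eps H+\OL(\eps^2)$. The quadratic term in \eqref{X2}
is thus $\OL(\eps^3)$.
\end{itemize}
It follows that
\begin{equation}\label{X12}
X_1=\frac32H,\qquad X_2=\frac34\big(\tilde r_+'(0)+\tilde r_-'(0)\big)H_2 .
\end{equation}

\subsection{Proof of Theorem \ref{main} for $\mathcal T_2$}

The function $T'/T$ is even. So \eqref{defr} and \eqref{rt} give
\[
\frac{\tilde r_+'(0)+\tilde r_-'(0)}2
=r'(0)+\ii\rho\Big(\frac1{2\sqrt3}+\frac{T'(1/\sqrt3)}{T(1/\sqrt3)}\Big).
\]
If $\rho\ne0$, this equals $\ii\rho(x_0-x_\infty)$ by \eqref{x0}. Then \eqref{H2}
and \eqref{X12} give $X_2=-\frac32(x_0-x_\infty)H'$. With
$\bar s=\eps(x-3t-x_\infty)$, Proposition \ref{uprop} provides a complete
expansion that begins
\[
u=-\frac92\,\eps^2H'(\bar s)+\frac92\,\eps^3(x_0-x_\infty)H''(\bar s)+\OL(\eps^4).
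\]
If $\rho=0$, then $H=0$ and $X_2=\frac32\ii r'(0)\Ai'$, so the expansion begins
with $-\frac92\ii r'(0)\eps^3\Ai'(\bar s)$. In either case the variable $s$ of the
theorem satisfies $\bar s=s+\eps(x_0-x_\infty)$. Taylor expansion of each
coefficient about $s$ gives \eqref{exp2} and \eqref{lead2}. This completes the
proof of Theorem \ref{main}. \qed

\appendix

\section{An Oscillatory Integral of Airy Type}\label{appA}

For $b\in\mathcal S(\R)$ and $p_0\in P$, write
$\vartheta(p_0+z)-\vartheta(p_0)=z^3k(z)$. By \eqref{vth}, $k$ is smooth and
$k(0)=\frac13$. Define polynomials $Q_{n,p_0}$ by the formal Taylor series
\[
b(p_0+\eps\eta)\,e^{-\ii\eta^3(k(\eps\eta)-1/3)}
\sim\sum_{n\ge0}\eps^nQ_{n,p_0}(\eta).
\]
Thus $Q_{0,p_0}=b(p_0)$, and $Q_{n,p_0}$ is linear in
$b(p_0),\dots,b^{(n)}(p_0)$.

\begin{lemma}\label{osc}
For every $N\ge0$ there is a Schwartz seminorm $\|\cdot\|_N$ such that, uniformly
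in $b$ and in $\varsigma\ge-L$,
\[
J[b](\varsigma)=\sum_{p_0\in P}e^{-\ii(p_0\varsigma/\eps+\vartheta(p_0)/\eps^3)}
\sum_{n=0}^{N-1}\eps^nQ_{n,p_0}(\ii\partial_\varsigma)\Ai(\varsigma)
+\OL\big(\|b\|_N\,\eps^N\jb\varsigma^{-2}\big).
\]
\end{lemma}

\begin{proof}
By a fixed partition of unity, it suffices to treat two kinds of $b$.

Suppose first that $b$ vanishes near $P$. If $\eps^2L$ is small, the
$p$-derivative of the phase in \eqref{defJ} is at least
$C^{-1}\eps^{-3}(1+\eps^2|\varsigma|)$ on the support of $b$. Its higher
derivatives are $\OO(\eps^{-3})$. Each integration by parts gains a factor
$\eps\jb\varsigma^{-1}$, and the claim follows.

Suppose next that $b$ is supported in $|p-p_0|\le1$. After removing the
exponential prefactor, we are left with
\[
\mathcal I(\eps)=\frac1{2\pi}\int_\R b(p_0+\eps\eta)e^{-\ii\psi}d\eta,\qquad
\psi=\varsigma\eta+\eta^3k(\eps\eta),\qquad 0<\eps\le1 .
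\]
On the support we have $|\eps\eta|\le1$. Hence
$\mathcal I^{(n)}(\eps)=\frac1{2\pi}\int F_ne^{-\ii\psi}d\eta$, where $F_n$ and
its $\eta$-derivatives are $\OO(\jb\eta^{4n})$ uniformly in $\eps$. Put
$D=L+1+\partial_\eta\psi$. By \eqref{vth}, on the support,
\[
D\ge C^{-1}(1+L+\varsigma+\eta^2),\qquad|\partial_\eta^jD|\le C_jD .
\]
Integrate by parts $M=2n+3$ times, using
$e^{-\ii\psi}=D^{-1}(L+1+\ii\partial_\eta)e^{-\ii\psi}$. The new integrand is
bounded by
\[
CL^M\jb\eta^{4n}D^{-M}\le C'L^{M+2}\jb\eta^{-2}\jb\varsigma^{-2}.
\]
So $|\mathcal I^{(n)}(\eps)|\le CL^{2n+5}\jb\varsigma^{-2}$, with $C$ controlled
by finitely many derivatives of $b$. By dominated convergence,
$\mathcal I^{(n)}(0^+)$ exists and equals the oscillatory integral
\[
\frac{n!}{2\pi}\int_\R Q_{n,p_0}(\eta)e^{-\ii(\varsigma\eta+\eta^3/3)}d\eta
=n!\,Q_{n,p_0}(\ii\partial_\varsigma)\Ai(\varsigma).
\]
Taylor's formula in $\eps$ finishes the proof.
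\end{proof}

\section{The Painlev\'e II Model}\label{appB}

Let $\Ai_s(Z)=\Ai(s+Z)$, and let $\bA_s$ be the self-adjoint operator on
$L^2(0,\infty)$ with kernel $\Ai(s+Z+Z')$. Up to translation, $\bA_s^2$ is the
Airy kernel operator on $(s,\infty)$. We use the following classical facts
\cite{AS2,HM,TW}. For every real $s$ one has $\|\bA_s\|<1$. For $|\rho|\le1$ the
solution $v_\rho$ of \eqref{PII} is smooth on $\R$, and
\begin{equation}\label{TW}
v_\rho(s)=\rho\big((1-\rho^2\bA_s^2)^{-1}\Ai_s\big)(0),\qquad
U(s)=\int_s^\infty v_\rho^2=\rho^2\big(\Ai_s,(1-\rho^2\bA_s^2)^{-1}\Ai_s\big).
\end{equation}
The Hastings--McLeod solution $v_1$ satisfies $v_1(s)\sim\sqrt{-s/2}$ as
$s\to-\infty$.

Sharp asymptotics for the spectrum of $\bA_s^2$ are known \cite{Bot}. The
following crude bound suffices here.

\begin{lemma}\label{resolv}
For $s\ge-L$, the operators $(1-\rho^2\bA_s^2)^{-1}$ and $(1+\rho\bA_s)^{-1}$ and
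all their $s$-derivatives have norm $\OL(1)$.
\end{lemma}

\begin{proof}
The $s$-derivatives of $\bA_s$ have Hilbert--Schmidt norm at most $CL^C$, and
$(1+\rho\bA_s)^{-1}=(1-\rho\bA_s)(1-\rho^2\bA_s^2)^{-1}$. So it is enough to
bound $R_s=(1-\rho^2\bA_s^2)^{-1}$ itself. If $|\rho|<1$, then
$\|R_s\|\le(1-\rho^2)^{-1}$.

Let $|\rho|=1$ and put $\dot v=\partial_\rho v_\rho|_{\rho=1}$. Since
$\partial_s\bA_s^2=-\Ai_s\otimes\Ai_s$, differentiation of \eqref{TW} in $\rho$
gives
\[
\|\partial_sR_s\|=\|R_s\Ai_s\|^2=\frac12\,\partial_\rho U\big|_{\rho=1}
=\int_s^\infty v_1\dot v .
\]
By \eqref{TW}, $\dot v$ decreases rapidly at $+\infty$. It solves
$\dot v''=(s+6v_1^2)\dot v$, and $|s+6v_1^2|\le CL$ on $[-L,0]$. Gronwall's
inequality for $L|\dot v|^2+|\dot v'|^2$ gives $|\dot v|\le Ce^{CL^{3/2}}$ on that
interval. Integrating $\partial_sR_s$ from $+\infty$, where $R_s\to1$, we obtain
$\|R_s\|\le Ce^{CL^{3/2}}=C\Lambda^C$.
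\end{proof}

\end{document}
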